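\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hn{\mathcal{H}^{n-1}}
\newcommand\Ln{\mathcal{L}^{n}}
\newcommand\calB{\mathcal{B}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\calG{\mathcal{G}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Approximation of fracture energies by adaptive\\[1mm]
finite elements in any dimension}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.85\textwidth}
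Finite element schemes in which the mesh is one of the unknowns approximate the
Mumford--Shah and Griffith functionals in the plane. We prove their
$\Gamma$-convergence in every dimension $n$, for convex energies with $p$-growth,
on meshes whose simplexes have width at least $\eps$ and diameter at most
$\omega(\eps)$, with $\eps\ll\omega(\eps)\ll1$. If a broken element costs
$\kappa/\eps$ per unit volume, the limiting toughness is $2\kappa/n$ in linear
elasticity, and $\kappa$ in the scalar case, where we also assume
$\omega(\eps)^p\ll\eps$. For $n\ge3$ the elastic result holds only if
$\omega(\eps)/\eps\to\infty$, but meshes of bounded aspect ratio reach it up to an
arbitrarily small error. The optimal discrete cracks are layers of hinged
simplexes, obtained from Freudenthal partitions by leaving most of the edges across
the crack unstretched.
\end{minipage}
\end{center}

\section{Introduction}

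In the variational theory of brittle fracture \cite{FM} the displacement $u$ of a
linearly elastic body $\Omega\subset\R^n$ minimizes an energy of the form
\begin{equation}\label{e:Griffith}
\int_\Omega W(e(u))\,dx+c\,\Hn(J_u),
\end{equation}
where $e(u)$ is the strain, $J_u$ is the crack and $c$ is the toughness. If $W$ has
$p$-growth, the natural domain is Dal Maso's space $GSBD^p(\Omega)$ \cite{DM}.
Replacing $e(u)$ by the gradient of a scalar function gives the Mumford--Shah
functional. Since the crack is not known in advance, computations are performed on
approximations of \eqref{e:Griffith}.

One of the simplest approximations uses continuous piecewise affine displacements
and the energy
\begin{equation}\label{e:scheme}
\frac1\eps\int_\Omega f\big(\eps W(e(u))\big)\,dx,
\end{equation}
where, for example, $f(s)=\min\{s,\kappa\}$. Each element is either elastic or
broken, and a broken element costs $\kappa/\eps$ per unit volume. On a prescribed
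mesh the limiting surface energy is anisotropic, as shown by Negri
\cite{Negri1,Negri2}. Chambolle and Dal Maso \cite{CDM} recovered the isotropic
Mumford--Shah functional in the plane by minimizing over the mesh as well. Their
triangles have angles at least $\theta_0$ and edges between $\eps$ and
$\omega(\eps)$, hence width at least $\eps\sin\theta_0$, and the limiting toughness
is $\kappa\sin\theta_0$. A variant was implemented by Bourdin and Chambolle
\cite{BC}. Babadjian and Bonhomme \cite{BB} proved the corresponding theorem for
planar linear elasticity, with the same constant, and Crismale, Friedrich and
Seutter \cite{CFS} treated quasistatic evolutions.

These results are two-dimensional and concern quadratic energies. To our knowledge
the convergence of the adaptive scheme for $n\ge3$ has remained open, even in the
scalar case. The approximations available in higher dimension typically involve an
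auxiliary field or nonlocal interactions, see for instance
\cite{CC1,SFO,DF,BDSTV}.

The passage to higher dimension is not only a matter of constructing meshes. A flat
layer of thickness $\eps$ consists of $n$ simplexes above each point, and costs
$\kappa$ per unit area. The planar theorems suggest that this is optimal among
meshes of width at least $\eps$. We show that this is true for scalar functions and
false in elasticity. There a crack can be opened by breaking only two simplexes
above most points, the remaining ones rotating rigidly about two parallel hinges,
and two cannot be improved. The limit of \eqref{e:scheme} is therefore
\eqref{e:Griffith} with $c=2\kappa/n$. It is isotropic and independent of the
fracture mode, and the discrepancy with the scalar case disappears precisely for
$n=2$.

We borrow a tool from the construction of Conti, Focardi and Iurlano \cite{CFI}.
They interpolate on Freudenthal partitions and read the strain in each simplex from
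the longitudinal difference quotients along its edges. In their work a cell is
discarded as soon as one of its edges crosses the crack. We use the same
description of the strain to verify that certain edges cross the crack without being
stretched.

We constrain only the width and the diameter of the simplexes, and let the
admissible aspect ratio $\omega(\eps)/\eps$ diverge, possibly very slowly. For
$n\ge3$ we prove that this is necessary in order to obtain the constant
$2\kappa/n$. For a fixed aspect ratio $L$, which amounts to a minimal angle
condition, we obtain upper and lower bounds whose gap vanishes as $L\to\infty$. We
do not identify the exact limit for fixed $L$.

The paper is organized as follows. Section \ref{s:not} collects the facts on
simplexes and on function spaces that we need. In Section \ref{s:main} we state and
prove the main result, Theorem \ref{t:main}.

\section{Notation}\label{s:not}

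Throughout, $n\ge2$, $p\in(1,\infty)$, and $|A|$ is the Lebesgue measure of a set
$A\subset\R^n$. Simplexes are closed and nondegenerate, and a facet is a face of
codimension one. The \emph{width} of an $n$-simplex $T$ is
\[
\wid T:=\min_{|\theta|=1}\osc_T(\theta),\qquad
\osc_T(\theta):=\max_{x,y\in T}\theta\cdot(x-y).
\]
For a triangle this is the smallest height. An affine function $\chi$ with
oscillation one on $T$ satisfies $1/\diam T\le|\nabla\chi|\le1/\wid T$. Let
$\lambda_0,\dots,\lambda_n$ be the barycentric coordinates and
$F_i:=T\cap\{\lambda_i=0\}$ the facets. Then $T$ contains a ball of radius
$\wid T/(n+1)$, and
\begin{equation}\label{e:simplex}
\Hn(F_i)=n|T||\nabla\lambda_i|\le\frac{n|T|}{\wid T},\qquad
|T|\le\wid T\,(\diam T)^{n-1}.
\end{equation}

A \emph{mesh} is a locally finite family of $n$-simplexes covering $\Omega$, any two
of which are disjoint or meet in a common face. The Freudenthal mesh of size $h$ is
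obtained by dividing each cube of the grid $h\Z^n$ into the $n!$ simplexes on which
the coordinates, measured from the lowest corner, have a given order. The
Freudenthal partition of a prism over an $(n-1)$-simplex is obtained by raising the
vertices of the base one at a time, each move sweeping out an $n$-simplex. We shall
raise some vertices twice, as in the tent pitching meshes of \cite{US}.

The \emph{longitudinal difference quotient} of a vector field $u$ along an edge
$[x,y]$ is $(u(x)-u(y))\cdot(x-y)/|x-y|^2$. The following is the observation of
\cite[Section 3]{CFI} mentioned above.

\begin{lemma}\label{l:edges}
Let $\diam T\le L\wid T$ and let $u:T\to\R^n$ be affine. Then $|e(u)|$ is at most
$C(n,L)$ times the largest modulus of the longitudinal difference quotients along
the edges of $T$. In particular $e(u)=0$ if all of them vanish.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_n$ be the edges issuing from one vertex. The quotients along $b_i$
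and $b_i-b_j$ determine $e(u)b_i\cdot b_j$ by polarization. The constant is uniform
because the simplexes with diameter $1$ and width at least $1/L$ form a compact
family, up to translations.
\end{proof}

Given a unit vector $\xi$, we denote by $\pi$ the orthogonal projection onto
$\xi^\perp$, and by $\ell_T(y)$ the length of the chord $T\cap(y+\R\xi)$, for
$y\in\xi^\perp$. We set $\gamma_L:=(1-\frac1{4L^2})^{1/2}<1$.

\begin{lemma}\label{l:chords}
For every $n$-simplex $T$ and every unit vector $\xi$ the following hold:
\begin{itemize}
\item[\rm(1)] $\Hn(\pi T)\le n|T|/\wid T$;
\item[\rm(2)] $\Hn(\{|\ell_T-s|\le\beta s\})\le4n\beta\,\Hn(\pi T)$ for all $s>0$
and $\beta\in(0,\frac12]$;
\item[\rm(3)] if $\diam T\le L\wid T$ and $F\ne F'$ are facets of $T$, then
$\Hn(\pi F\cap\pi F')\le\gamma_L\,n|T|/\wid T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d:=\sum_i(\partial_\xi\lambda_i)^-$. The points $x$ and $x+s\xi$, $s>0$, both
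belong to $T$ if and only if $\lambda_i(x)\ge s(\partial_\xi\lambda_i)^-$ for all
$i$. These points $x$ form a homothetic copy of $T$ with ratio $1-sd$ (cf.\
\cite{RS}), whose projection is $\{\ell_T\ge s\}$. Hence
\begin{equation}\label{e:distribution}
\Hn(\{\ell_T\ge s\})=(1-sd)_+^{n-1}\,\Hn(\pi T).
\end{equation}
Integrating in $s$ gives $\Hn(\pi T)=n|T|d$. The sum $\chi$ of those $\lambda_i$
with $\partial_\xi\lambda_i<0$ has oscillation one, so
$d\le|\nabla\chi|\le1/\wid T$. This proves (1). The set in (2) is empty unless
$sd\le2$, and the function $(1-sd)_+^{n-1}$ of $s$ has Lipschitz constant $(n-1)d$.
Thus (2) follows from \eqref{e:distribution}.

For (3), note that $\Hn(\pi F_i)=n|T||\partial_\xi\lambda_i|$. Both
$\lambda_0+\lambda_1$ and $\lambda_0-\lambda_1$ have oscillation at least one, so
the parallelogram identity gives
\[
|\nabla\lambda_0\pm\nabla\lambda_1|^2\le\frac4{(\wid T)^2}-\frac1{(\diam T)^2}
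\le\frac{4\gamma_L^2}{(\wid T)^2}.
\]
Therefore $\Hn(\pi F_0)+\Hn(\pi F_1)\le2\gamma_L\,n|T|/\wid T$.
\end{proof}

We treat two cases at once. In the \emph{elastic case} $m:=n$, $\calD u:=e(u)$ and
$X(\Omega):=GSBD^p(\Omega)$. In the \emph{scalar case} $m:=1$, $\calD u:=\nabla u$
and $X(\Omega):=GSBV^p(\Omega)$. We refer to \cite{DM,AFP} for these spaces. Their
elements $u:\Omega\to\R^m$ satisfy $\calD u\in L^p$ and $\Hn(J_u)<\infty$. For
$\Hn$-a.e.\ $x_0\in J_u$ the functions $u(x_0+r\,\cdot)$ converge locally in
measure, as $r\to0$, to a function which takes two distinct values $u^\pm$ on the
two sides of a hyperplane $\nu^\perp$. We use the following three results.

\begin{itemize}
\item[(A)] (\cite[Theorem 11.3]{DM}, \cite[Theorem 1.1]{CC2},
\cite[Sections 4.1 and 4.5]{AFP}.) Let $A$ be bounded and open, and let
$v_k\in X(A)$ have $\|\calD v_k\|_{L^p}+\Hn(J_{v_k})$ bounded. If $(v_k)$ is bounded
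in $L^1$ or converges in measure, then a subsequence converges a.e.\ to some
$v\in X(A)$, with $\calD v_k\rightharpoonup\calD v$ in $L^p$ and
$\Hn(J_v)\le\liminf\Hn(J_{v_k})$.

\item[(B)] (\cite[Theorem 3.1]{CFI}, \cite[Theorem 1.1]{CC1}; truncation in the
scalar case.) If $\Omega$ is bounded and Lipschitz and $u\in X(\Omega)$, there are
$v_k\in SBV^p\cap L^\infty(\Omega;\R^m)$ with $v_k\to u$ in measure,
$\calD v_k\to\calD u$ in $L^p$ and $\Hn(J_{v_k})\to\Hn(J_u)$. If $u\in L^p$, one
can have $v_k\to u$ in $L^p$.

\item[(C)] (\cite[Theorem 3.1]{CT}.) If $B$ is a ball and
$v\in SBV^p\cap L^\infty(B;\R^m)$, there are sets $J_k$, each the intersection of
$B$ with a finite union of $(n-1)$-simplexes, and uniformly bounded functions
$v_k\in W^{2,\infty}(B\setminus J_k;\R^m)$, such that $v_k\to v$ and
$\nabla v_k\to\nabla v$ in $L^p$, and
$\limsup\Hn(J_k\cap\overline A)\le\Hn(J_v\cap\overline A)$ for all open
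$A\subset\subset B$.
\end{itemize}

\section{The main result}\label{s:main}

Let $\Omega\subset\R^n$ be a bounded open set with Lipschitz boundary. Let $W$ be a
convex function, on symmetric matrices in the elastic case and on $\R^n$ in the
scalar case, with $C^{-1}|A|^p\le W(A)\le C|A|^p$. Let $f:[0,\infty)\to[0,\infty)$
be nondecreasing, with
\[
\lim_{s\to0}\frac{f(s)}s=1,\qquad\lim_{s\to\infty}f(s)=\kappa<\infty.
\]
A mesh is \emph{$\eps$-admissible} if each of its simplexes satisfies
\[
\wid T\ge\eps\qquad\text{and}\qquad\diam T\le\omega(\eps).
\]
Let $V_\eps$ be the set of restrictions to $\Omega$ of continuous $\R^m$-valued
functions which are affine on each simplex of some $\eps$-admissible mesh. We define
\begin{align*}
\calE_\eps(u)&:=\frac1\eps\int_\Omega f\big(\eps W(\calD u)\big)\,dx
&&\text{for }u\in V_\eps,\\
\calE^c(u)&:=\int_\Omega W(\calD u)\,dx+c\,\Hn(J_u)&&\text{for }u\in X(\Omega),
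\end{align*}
and extend both by $+\infty$ to all measurable functions. Finally,
\[
\kappa_*:=\frac{2\kappa}n\quad\text{in the elastic case},\qquad
\kappa_*:=\kappa\quad\text{in the scalar case}.
\]

\begin{theorem}\label{t:main}
Assume that $\omega(\eps)\to0$ and $\omega(\eps)/\eps\to\infty$ as $\eps\to0$, and
in the scalar case also that $\omega(\eps)^p/\eps\to0$. Then:
\begin{itemize}
\item[\rm(1)] $\calE_\eps$ $\Gamma$-converges to $\calE^{\kappa_*}$ with respect to
convergence in measure;
\item[\rm(2)] for $g\in L^p(\Omega;\R^m)$, the infima of
$\calE_\eps(u)+\|u-g\|_{L^p}^p$ converge to the minimum of
$\calE^{\kappa_*}(u)+\|u-g\|_{L^p}^p$, and every sequence of asymptotic minimizers
has a subsequence converging in $L^p$ to a minimizer.
\end{itemize}
In the elastic case with $n\ge3$, assertion {\rm(1)} is false if
$\liminf_{\eps\to0}\omega(\eps)/\eps<\infty$.
\end{theorem}

\begin{remark}
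If $\omega(\eps)=L\eps$, the admissible meshes are uniformly shape regular. By
Theorems \ref{t:lower} and \ref{t:upper} below, the lower and upper $\Gamma$-limits
then lie between $\calE^{\kappa_*}$ and $\calE^{\kappa_*+6\eta\kappa}$ as soon as
$L\ge L_0(n,\eta)$. In particular, for $n\ge3$ and $L$ large, an elastic crack costs
strictly less than $\kappa$ also on shape regular meshes.
\end{remark}

\begin{remark}
In the spirit of \cite{BC}, one may use on each simplex the density
$f(\wid T\cdot W(\calD u))/\wid T$, and take the infimum over the admissible meshes.
The results and the proofs are the same. Indeed, \eqref{e:broken} below remains true
if $T$ is called broken when $\wid T\cdot W(\calD u_k)>\tau$. The upper bound only
uses that the density is at most $\kappa/\eps$ and tends to $W$ on bounded sets.
\end{remark}

Let us explain where the constants come from. By Lemma \ref{l:chords}(1), a broken
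simplex costs at least $\kappa/n$ times the area of its shadow in any direction. The
toughness is thus at least $\kappa/n$ times the number of broken simplexes met by a
typical line across the crack. For $n=2$, counting broken triangles along lines
after a blow-up in the sense of \cite{FoM} is the strategy of \cite{BB}. In the
scalar case fewer than $n$ simplexes cannot carry a jump, because the intact
simplexes on the two sides would share a vertex. In the elastic case this argument
fails, since intact simplexes can rotate. However, one broken simplex is still not
enough. The longitudinal increment across it is proportional to the length of the
chord, and by Lemma \ref{l:chords}(2) this has the right value on very few lines.

We begin with the lower bound.

\begin{theorem}\label{t:lower}
Let $\eps_k\to0$ and $\omega(\eps_k)\to0$, and in the scalar case let
$\omega(\eps_k)^p/\eps_k\to0$. If $u_k\to u$ in measure, then
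\[
\liminf_{k\to\infty}\calE_{\eps_k}(u_k)\ge\calE^c(u)
\]
with $c=\kappa_*$. In the elastic case, if $n\ge3$ and $\omega(\eps_k)\le L\eps_k$,
this holds with
\begin{equation}\label{e:better}
c=\frac{6}{2+\gamma_L}\,\frac\kappa n>\kappa_*.
\end{equation}
Moreover, if $\calE_{\eps_k}(u_k)+\|u_k\|_{L^1}$ is bounded, then a subsequence of
$(u_k)$ converges in measure.
\end{theorem}

\begin{proof}
Passing to a subsequence, we may assume that the energies have a finite limit, and
that the measures $\mu_k:=\eps_k^{-1}f(\eps_kW(\calD u_k))\Ln$ converge weakly$^*$
in $\Omega$ to a measure $\mu$. We fix an admissible mesh for each $u_k$. Given
$\tau>0$, we call a simplex \emph{broken} if $\eps_kW(\calD u_k)>\tau$ on it, and
\emph{intact} otherwise. Let $m_\tau:=\inf_{0<s\le\tau}f(s)/s>0$. Then
\begin{equation}\label{e:broken}
\begin{aligned}
&\mu_k(T)\ge f(\tau)\,|T|/\wid T&&\text{if $T\subset\Omega$ is broken},\\
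&\mu_k\ge m_\tau W(\calD u_k)\Ln&&\text{on the intact simplexes.}
\end{aligned}
\end{equation}

\emph{Step 1: compactness and bulk energy.}
Let $A\subset\subset\Omega$ be open. For $k$ large, all simplexes meeting $A$ lie in
$\Omega$. Define $v_k$ on $A$ as $u_k$ on the intact simplexes and $0$ on the broken
ones. By \eqref{e:broken} and \eqref{e:simplex},
\[
|\{v_k\ne u_k\}|\le C_\tau\,\omega(\eps_k),\qquad\Hn(J_{v_k})\le C_\tau,\qquad
m_\tau\int_AW(\calD v_k)\,dx\le\mu_k(A),
\]
with $C_\tau$ independent of $A$. The last assertion of the theorem follows from (A)
and a diagonal argument. If $u_k\to u$ in measure, (A) gives $u\in X(A)$ with bounds
independent of $A$, hence $u\in X(\Omega)$. It also gives
$m_\tau\int_AW(\calD u)\,dx\le\mu(\overline A)$. Since $m_\tau\to1$ as $\tau\to0$,
we conclude that $\mu\ge W(\calD u)\Ln$.

\emph{Step 2: blow-up.}
Let $\alpha$ be the measure of the unit ball of $\R^{n-1}$. Since $|J_u|=0$, by
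\cite[Theorem 2.56]{AFP} it remains to show that
\[
\Theta:=\limsup_{r\to0}\frac{\mu(\overline B_r(x_0))}{\alpha r^{n-1}}\ge c
\]
for $\Hn$-a.e.\ $x_0\in J_u$. We may assume that $\Theta<\infty$ and that $u$ has a
blow-up $u_0$ at $x_0$, with normal $\nu$ and jump $a:=u^+-u^-\ne0$. We choose
$r_j\to0$, and then $k_j\to\infty$ so fast that $U_j:=u_{k_j}(x_0+r_j\,\cdot)\to u_0$
in measure in $B_1$, that $\omega(\eps_{k_j})/r_j\to0$, and that
$\mu_{k_j}(B_{r_j}(x_0))\le(\Theta+o(1))\alpha r_j^{n-1}$.

From now on we work with the rescaled meshes, whose diameters tend to zero. Let
$\calB_j$ be the family of broken simplexes contained in $B_1$, and let $G_j$ be the
part of $B_1$ covered by intact simplexes. By \eqref{e:broken} and scaling,
\begin{equation}\label{e:rescaled}
P_j:=\sum_{T\in\calB_j}\frac{n|T|}{\wid T}\le\frac{n\alpha\Theta}{f(\tau)}+o(1),
\qquad\int_{G_j}|\calD U_j|^p\,dx\le Cr_j^{p-1}\to0.
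\end{equation}
In particular the total volume of $\calB_j$ tends to zero.

Fix $\sigma\in(0,\frac14)$ and a unit vector $\xi$ with $|\xi-\nu|<\sigma/4$. In the
elastic case we also require $a\cdot\xi\ne0$. Let
$D:=\{y\in\xi^\perp:|y|<1-2\sigma\}$. For $s\in(\sigma/2,\sigma)$ and $y\in D$, the
segment $I_y:=[y-s\xi,y+s\xi]$ lies in $B_{1-\sigma}$ and has its endpoints on
opposite sides of $\nu^\perp$. By Fubini's theorem we can choose a subsequence and a
value of $s$ such that the following hold for a.e.\ $y\in D$:
\begin{itemize}
\item[(i)] $U_j(y+s\xi)-U_j(y-s\xi)\to a$ and
$\int_{I_y\cap G_j}|\calD U_j|\,d\mathcal H^1\to0$;
\item[(ii)] for $j$ large, both endpoints of $I_y$ are interior to intact simplexes;
\item[(iii)] $I_y$ meets no face of dimension $n-2$ and is contained in the
hyperplane of no facet.
\end{itemize}
By (iii), consecutive simplexes along $I_y$ share a facet. Let $N_j(y)$ be the number
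of simplexes of $\calB_j$ crossed by $I_y$. By Lemma \ref{l:chords}(1),
\begin{equation}\label{e:count}
\int_DN_j\,d\Hn\le\sum_{T\in\calB_j}\Hn(\pi T)\le P_j.
\end{equation}
In the next three steps we prove, in each of the cases, that
\begin{equation}\label{e:goal}
\liminf_{j\to\infty}P_j\ge\frac{nc}\kappa\,\Hn(D).
\end{equation}
With \eqref{e:rescaled} this gives $\Theta\ge c(1-2\sigma)^{n-1}f(\tau)/\kappa$, and
the proof is concluded by letting $\sigma\to0$ and $\tau\to\infty$.

\emph{Step 3: the scalar case.}
The oscillation of $U_j$ on an intact simplex is at most
$o_j:=C\omega(\eps_{k_j})(\tau/\eps_{k_j})^{1/p}$, which tends to zero. Suppose that
$N_j(y)\le n-1$, with $j$ large, and consider a maximal string of consecutive broken
simplexes along $I_y$. The intact simplexes before and after it are joined by at
most $n$ steps. Each step exchanges one of the $n+1$ vertices, so these two
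simplexes have a vertex in common. The increment of $U_j$ across the string is
therefore at most $2o_j$, and
\[
|U_j(y+s\xi)-U_j(y-s\xi)|\le\int_{I_y\cap G_j}|\nabla U_j|\,d\mathcal H^1+2n\,o_j.
\]
By (i) this happens for finitely many $j$ only. Hence $\liminf_jN_j\ge n$ a.e., and
\eqref{e:goal} follows from \eqref{e:count} and Fatou's lemma.

\emph{Step 4: the elastic case.}
Let $\calB_j'\subset\calB_j$ be any families such that
\begin{equation}\label{e:subfamily}
\int_{B_{1-\sigma}\setminus\bigcup\calB_j'}|e(U_j)|\,dx\to0,
\end{equation}
and let $N_j'(y)$ be the number of simplexes of $\calB_j'$ crossed by $I_y$. We claim
that
\begin{equation}\label{e:two}
\Hn(\{y\in D:N_j'(y)\le1\})\to0.
\end{equation}
By \eqref{e:rescaled} we can take $\calB_j'=\calB_j$, and then \eqref{e:two} and
\eqref{e:count} give \eqref{e:goal} with $c=2\kappa/n$.

The derivative of $U_j\cdot\xi$ along $I_y$ is $e(U_j)\xi\cdot\xi$. Let $e_T$ be its
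constant value in $T$. By (i), (ii) and \eqref{e:subfamily},
\begin{equation}\label{e:q}
q_j(y):=\sum_{T\in\calB_j'\text{ crossed by }I_y}e_T\,\ell_T(y)\to a\cdot\xi
\qquad\text{in measure on }D.
\end{equation}
Fix $\beta\in(0,\frac12]$ and consider $y$ with
$|q_j(y)-a\cdot\xi|\le\beta|a\cdot\xi|$. Then $N_j'(y)\ge1$. If $N_j'(y)=1$ and $T$
is the simplex crossed, then $s_T:=a\cdot\xi/e_T$ is positive and
$|\ell_T(y)-s_T|\le\beta s_T$. Since $s_T$ does not depend on $y$, Lemma
\ref{l:chords}(2) shows that these points $y$ form a set of measure at most
$4n\beta P_j$. As $P_j$ is bounded and $\beta$ is arbitrary, \eqref{e:two} follows.

\emph{Step 5: the elastic case with $n\ge3$ and $\omega(\eps_k)\le L\eps_k$.}
Let $\calB_j'$ consist of those $T\in\calB_j$ which share at most two facets with
intact simplexes. If $T\in\calB_j\setminus\calB_j'$, then every edge of $T$ is also
an edge of an intact neighbour, because any three facets contain all the edges. By
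Lemma \ref{l:edges}, the strain in $T$ is at most $C(n,L)$ times the sum of the
strains in its intact neighbours. All simplexes have comparable volume, so
\eqref{e:subfamily} follows from \eqref{e:rescaled}, and \eqref{e:two} holds.

Next we show that the set of $y\in D$ for which $I_y$ crosses exactly two broken
simplexes, and crosses them consecutively, has vanishing measure. Let $T$ be the
first of the two, and let $F_0,F_1,F_2$ be the three facets through which $I_y$
enters, passes between and leaves them. Both $F_0$ and $F_2$ contain $n-1$ of the
$n$ vertices of $F_1$. Since $n\ge3$, they have a common vertex $z$. For a fixed
triple of facets, the increment of $U_j\cdot\xi$ between $F_0$ and $F_2$ is an affine
function $q$ of $y$ with $q(\pi z)=0$. If $|q-a\cdot\xi|\le\beta|a\cdot\xi|$
somewhere in $\pi T$, then $|\nabla q|\ge|a\cdot\xi|/(2\diam T)$. Hence this
inequality holds only in a slab of thickness $4\beta\diam T$, that is, on a subset
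of $\pi T$ of measure at most $C(n,L)\beta|T|/\wid T$. There are at most $C(n)$
triples for each $T$. Summing over $T$, and using \eqref{e:q} for the full family
$\calB_j$, we bound the measure in question by $C\beta P_j+o(1)$, with $\beta$
arbitrary.

Let $D_j^*$ be the set of $y\in D$ such that $I_y$ has its endpoints in intact
simplexes and crosses exactly two broken simplexes, both in $\calB_j'$ and not
consecutive. We have shown that $N_j\ge3$ on $D\setminus D_j^*$, up to a set of
vanishing measure. By \eqref{e:count},
\[
P_j\ge3\Hn(D)-\Hn(D_j^*)-o(1).
\]
For $y\in D_j^*$, the segment $I_y$ enters and leaves each of its two broken
simplexes $T$ through facets shared with intact simplexes, and $T$ has only two such
facets. Lemma \ref{l:chords}(3) therefore gives $2\Hn(D_j^*)\le\gamma_LP_j$. Thus
$(1+\gamma_L/2)P_j\ge3\Hn(D)-o(1)$, which is \eqref{e:goal} with the constant
\eqref{e:better}.
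\end{proof}

We turn to the upper bound. The aspect ratio that it requires does not depend on the
function to be approximated.

\begin{theorem}\label{t:upper}
For every $\eta\in(0,\frac14)$ there is $L_0=L_0(n,\eta)$ with the following
property. If $\omega(\eps)\ge L_0\eps$ for small $\eps$, then for every
$u\in X(\Omega)$ there are $u_\eps\to u$ in measure with
\[
\limsup_{\eps\to0}\calE_\eps(u_\eps)\le\calE^{\kappa_*+6\eta\kappa}(u).
\]
If $u\in L^p(\Omega;\R^m)$, one can have $u_\eps\to u$ in $L^p$.
\end{theorem}

The proof requires two preliminary lemmas. The first one simplifies the target. We
call a function $v:\R^n\to\R^m$ with compact support \emph{regular}, with crack
$J=\bigcup_i\Sigma_i$, if $v\in W^{2,\infty}(\R^n\setminus J;\R^m)$ and the
\emph{pieces} $\Sigma_i$ are finitely many $(n-1)$-simplexes, any two of which meet
only along their relative boundaries. Let $Z$ be the union of these relative
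boundaries. Since the pieces are convex polytopes, there is $c_J>0$ such that
\begin{equation}\label{e:separation}
\dist(x,\Sigma_l)\ge c_J\dist(x,Z)\qquad\text{for }x\in\Sigma_i,\ l\ne i.
\end{equation}
We denote by $H_i$ the hyperplane containing $\Sigma_i$, by $\nu_i$ a unit normal,
and by $v^+$ and $v^-$ the traces on the side of $\nu_i$ and on the other side. In
the elastic case we call $\Sigma_i$ \emph{active} if $v^+$ and $v^-$ are constant on
it and the jump $a:=v^+-v^-$ satisfies
\begin{equation}\label{e:active}
|a'|\ge\frac\eta4|a|>0,\qquad\text{where }a':=a-(a\cdot\nu_i)\nu_i.
\end{equation}
In the scalar case no piece is active.

\begin{lemma}\label{l:density}
Let $\eta\in(0,\frac14)$ and $u\in X(\Omega)$. There are regular functions $v_k$,
with cracks $J_k$, such that $v_k\to u$ in measure in $\Omega$ (in $L^p(\Omega)$ if
$u\in L^p$), $\calD v_k\to\calD u$ in $L^p(\Omega)$, and
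$\limsup\Hn(J_k)\le(1+\eta)\Hn(J_u)$. In the elastic case the total area of the
pieces which are not active tends to zero.
\end{lemma}

\begin{proof}
We make successive approximations and conclude by a diagonal argument. By (B) we may
assume that $u\in SBV^p\cap L^\infty$. By local reflections across $\partial\Omega$
we extend $u$ to an $SBV^p\cap L^\infty$ function on a ball
$B\supset\supset\Omega$, with $\Hn(J_u\cap\partial\Omega)=0$. We apply (C) with
$A=\Omega$, and multiply by a smooth cutoff which equals one on $\Omega$ and is
supported in a small neighbourhood of $\overline\Omega$. We triangulate the
polyhedral set finely and discard the simplexes that miss the support of the cutoff.
This gives regular approximations whose cracks have area at most $\Hn(J_u)+o(1)$,
and settles the scalar case.

In the elastic case it remains to modify a given regular $v$ with crack $J$. Fix
$\rho\in(0,1)$ and let $\delta>0$ be small. In each $H_i$ take a cubic grid of side
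$\delta$, and consider its cubes $K\subset\Sigma_i$ with
$\dist(K,Z)\ge\sqrt\delta$. They cover $J$ up to an area $O(\sqrt\delta)$. By
\eqref{e:separation}, the boxes $R:=K+[-\delta,\delta]\nu_i$ have disjoint interiors
and meet $J$ only in $K$. Let $K'$ be the cube concentric to $K$ with side
$(1-\rho)\delta$. Let $\varphi$ be smooth and supported in the interior of $R$, with
$\varphi=1$ on $R':=K'+[-\frac\delta2,\frac\delta2]\nu_i$ and
$|\nabla\varphi|\le C/(\rho\delta)$.

Choose two distinct constants $v_K^\pm$ within distance $C\delta$ of $v$ on the two
halves of $R$, and let $v_K$ be the corresponding two-valued function. We replace
$v$ in $R$ by $(1-\varphi)v+\varphi v_K$. This changes $v$ by $O(\delta)$, and
$\nabla v$ by at most $C/\rho$, on a set of total volume $O(\delta)$. The new
function is two-valued in $R'$.

If $a:=v_K^+-v_K^-$ satisfies \eqref{e:active}, we are done in this box. Otherwise we
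give the function the value $v_K^-$ also inside the pyramid in $R'$ with base $K'$
and slope $\eta$. This replaces $K'$ by the lateral surface of the pyramid, and
multiplies its area by $\sqrt{1+\eta^2}$. The normals of the lateral faces form the
angle $\arctan\eta\ge\frac34\eta$ with $\nu_i$, while the line $\R a$ forms with
$\nu_i$ an angle smaller than $\arcsin(\eta/4)\le\eta/3$. The sine of the angle
between $\R a$ and the new normals is therefore at least
$\frac2\pi\cdot\frac5{12}\eta\ge\frac\eta4$, which is \eqref{e:active}.

After triangulating the new crack we have a regular function whose inactive pieces
have area at most $n\rho\,\Hn(J)+O(\sqrt\delta)$. We let first $\delta\to0$ and then
$\rho\to0$.
\end{proof}

The second lemma provides the hinges.

\begin{lemma}\label{l:template}
For every $\eta>0$ there is $b_0=b_0(n,\eta)>0$ with the following property. Let $F$
be an $(n-1)$-simplex and let $\zeta\ne0$ be tangent to $F$. Then $F$ has a
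triangulation which does not subdivide its relative boundary and whose simplexes have
area at least $b_0\Hn(F)$. Among these simplexes one can select some, such that:
\begin{itemize}
\item[\rm(1)] they are pairwise disjoint and lie in the relative interior of $F$;
\item[\rm(2)] their total area is at least $(1-\eta)\Hn(F)$;
\item[\rm(3)] each of them has vertices $c_1,\dots,c_{n-1},z$ with $\zeta\cdot c_l$
independent of $l$. We call $z$ its apex.
\end{itemize}
\end{lemma}

\begin{proof}
We only use stellar subdivisions. Such a subdivision divides a simplex into the $n$
cones over its facets from an interior point, and leaves its boundary unchanged. Each
cone is obtained by replacing one vertex with the new point. If all barycentric
coordinates of this point are at least $1/(2n)$, each cone has at least $1/(2n)$ of
the area.

Let $\chi$ be an affine function on $F$ with gradient parallel to $\zeta$ and range
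$[-1,1]$, and let $x_\pm$ be vertices with $\chi(x_\pm)=\pm1$. Suppose that
$S\subset F$ is an $(n-1)$-simplex having $x_\pm$ among its vertices, and let $x_S$
be its barycentre. There is $x\in[x_-,x_+]$ with $\chi(x)=-\chi(x_S)$. The point
$(x+x_S)/2$ lies in $\{\chi=0\}$, and its barycentric coordinates in $S$ are at least
$1/(2n)$.

Starting from $S=F$, we subdivide at such points $n-1$ times. Each time we continue
in one of the cones, so as to replace first the $n-2$ vertices different from
$x_\pm$, and then $x_-$. This produces a simplex with vertices
$c_1,\dots,c_{n-1}\in\{\chi=0\}$ and $x_+$. A last subdivision replaces $x_+$ by the
barycentre $z$, and we select the simplex with vertices $c_1,\dots,c_{n-1},z$. It
lies in the relative interior of $F$, and all the simplexes obtained have area at
least $(2n)^{-n}\Hn(F)$.

We repeat the construction in every simplex which has not been selected. After $k$
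rounds the unselected area is at most $(1-(2n)^{-n})^k\Hn(F)$, and all areas are at
least $(2n)^{-nk}\Hn(F)$. It suffices to take $k=k(n,\eta)$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $v$ be regular with crack $J$, and let $J^a$ be the union of the active pieces.
We shall construct $u_\eps\in V_\eps$ with $u_\eps\to v$ in $L^p(\Omega)$ and
\begin{equation}\label{e:upper}
\begin{split}
\limsup_{\eps\to0}\calE_\eps(u_\eps)\le{}&\int_\Omega W(\calD v)\,dx\\
&+\kappa(1+\eta)\Big[\Big(\frac2n+2\eta\Big)\Hn(J^a)+\Hn(J\setminus J^a)\Big].
\end{split}
\end{equation}
The theorem then follows from Lemma \ref{l:density} and the lower semicontinuity of
the upper $\Gamma$-limit, in measure and in $L^p$ respectively, since
$(1+\eta)^2(\frac2n+2\eta)\le\frac2n+6\eta$ and $(1+\eta)^2\le1+6\eta$.

We set
\[
h:=M\eps,\qquad t:=(1+\eta)\eps,
\]
where $M$ will be chosen large, depending only on $n$ and $\eta$. Let
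\[
\Sigma_i^k:=\{x\in\Sigma_i:\dist(x,Z)\ge k\Lambda h\},\qquad k=1,2,3.
\]
By \eqref{e:separation} we can fix $\Lambda\ge10n$, depending on $J$, such that
$\dist(\Sigma_i^1,\Sigma_l)\ge20nh$ for $l\ne i$. The operations performed below near
different pieces then do not interact.

\emph{Step 1: a mesh which contains most of the crack.}
We proceed as in Whitney's triangulation of submanifolds \cite[Chapter IV]{Wh}. We
start from the Freudenthal mesh of size $h$ in $\R^n$. Each node which has distance
less than $c_0h$ from $H_i$, and whose orthogonal projection on $H_i$ lies in
$\Sigma_i^1$, is moved by $2c_0h\nu_i$. If $c_0=c_0(n)$ is small, the piecewise affine
extension of this displacement has Lipschitz constant at most $\frac12$. We thus
obtain a mesh $\calG_1$, with diameters at most $2\sqrt n\,h$ and volumes at least
$c(n)h^n$. The simplexes of $\calG_1$ which meet $\Sigma_i^2$ have no vertex at
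distance less than $c_0h$ from $H_i$.

Next we choose a centre in the relative interior of each face of $\calG_1$. Suppose
that the face belongs to a simplex meeting $\Sigma_i^2$ and has vertices on both
sides of $H_i$. Then we give each vertex $x$ a weight proportional to
$1/(n_x\dist(x,H_i))$, where $n_x$ is the number of vertices of the face on the same
side as $x$. The resulting centre lies in $H_i$, and its barycentric coordinates are
at least $c(n)$. For all other faces we take the barycentre.

Let $\calG_2$ be the mesh whose simplexes are spanned by the centres of maximal chains
of faces. Its volumes are again at least $c(n)h^n$. In a chain of faces of a simplex
meeting $\Sigma_i^2$, those which do not cross $H_i$ all lie on the side of the first
vertex, and the others have their centres in $H_i$. Therefore
\begin{equation}\label{e:oneside}
\text{every simplex which meets $\Sigma_i^2$ lies on one side of $H_i$.}
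\end{equation}
In particular $\Sigma_i^2$ is covered by facets contained in $H_i$, which we call
\emph{cells}.

If $\Sigma_i$ is active, with jump $a$, we apply Lemma \ref{l:template} with
$\zeta=a'$ to every cell contained in $\Sigma_i^3$. We divide the two adjacent
$n$-simplexes into the cones from their opposite vertices. Since the boundaries of the
cells are not subdivided, the result is a mesh $\calG_3$. It satisfies
\eqref{e:oneside}, has diameters at most $2\sqrt n\,h$, and has volumes at least
$bh^n$ for some $b=b(n,\eta)>0$. From now on, cells are those of $\calG_3$. On an
active piece the selected cells cover all but an area $\eta\Hn(\Sigma_i)+O(h)$.

\emph{Step 2: opening a layer.}
We fix $i$ and drop it from $H_i$ and $\nu_i$. If $\Sigma_i$ is not active we set
$\xi:=\nu$. If it is active we set $\xi:=\nu-(a\cdot\nu)a'/|a'|^2$. In both cases
\begin{equation}\label{e:xi}
\xi\cdot\nu=1,\qquad|\xi|\le4/\eta,\qquad\text{and, if $\Sigma_i$ is active, }\
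\xi\cdot a=0.
\end{equation}
We list the nodes of $\calG_3$ lying in $\Sigma_i^3$ as $z_1,\dots,z_K$ in the
following order: first the apexes of the selected cells, then all the other nodes, and
then the apexes a second time. Let $\phi_z$ be the nodal basis function of $\calG_3$
at $z$, and set
\[
g_k:=t(\phi_{z_1}+\dots+\phi_{z_k}),\qquad g_0:=0,\qquad g:=g_K.
\]
Then $0\le g\le2t$, and by \eqref{e:simplex} $|\nabla g|\le C(n)t/(bh)$. Hence
$|\xi||\nabla g|\le\frac12$ if $M$ is large. The map $\Phi(x):=x+g(x)\xi$ is
increasing on each line parallel to $\xi$. It is thus a homeomorphism of the
half-space $H^+:=H+[0,\infty)\xi$ onto $\{x+s\xi:x\in H,\ s\ge g(x)\}$. By
\eqref{e:oneside}, $g$ vanishes on all simplexes which cross $H$.

We replace each simplex $T\subset H^+$ by $\Phi(T)$, and fill the gap with the
\emph{tents}
\[
T_{k,S}:=\{x+s\xi:x\in S,\ g_{k-1}(x)\le s\le g_k(x)\},\qquad
\text{$S$ a cell containing $z_k$.}
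\]
The tent $T_{k,S}$ is the $n$-simplex spanned by the points $x+g_{k-1}(x)\xi$, with
$x$ a vertex of $S$, and by $z_k+g_k(z_k)\xi$. Its volume is
\begin{equation}\label{e:volume}
|T_{k,S}|=t\int_S\phi_{z_k}\,d\Hn=\frac tn\Hn(S).
\end{equation}
The stacks of tents over two cells induce the same subdivision over their common
face. The bottom of the stack over $S$ is $S$, and its top is $\Phi(S)$. Hence, after
doing this for every $i$, we have a mesh $\calG_4$.

\emph{Step 3: admissibility.}
For $M$ large, all diameters in $\calG_4$ are at most $3\sqrt n\,h=:L_0\eps$. The
simplexes which are not tents have volume at least $bh^n/2$. By \eqref{e:simplex}
their width is at least $c(n)bh$, which exceeds $\eps$ for $M$ large. In the same way
the cells have width at least $c(n)bh$ inside $H$.

Let now $T=T_{k,S}$, let $\theta$ be a unit vector, and let
$\theta':=\theta-(\theta\cdot\nu)\nu$. Since $T$ has the edge $t\xi$, and
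$0\le g_{k-1}\le2t$, we have
\[
\osc_T(\theta)\ge t|\theta\cdot\xi|,\qquad
\osc_T(\theta)\ge c(n)bh|\theta'|-2t|\theta\cdot\xi|.
\]
If $\osc_T(\theta)<\eps$, these inequalities give $|\theta'|\le3/(c(n)bM)$. By
\eqref{e:xi}, for $M$ large,
\[
|\theta\cdot\xi|\ge1-|\theta'|-|\theta'||\xi|\ge\frac1{1+\eta}.
\]
Then $\osc_T(\theta)\ge\eps$, a contradiction. So $\calG_4$ is $\eps$-admissible. All
the conditions imposed on $M$ involve only $n$ and $\eta$.

\emph{Step 4: nodal values.}
At the nodes of $\calG_3$ outside $J$ we set $u_\eps:=v$. For a node $x$ of $\calG_3$
in $\Sigma_i^3$ we set
\[
u_\eps(x):=v^-(x),\qquad u_\eps(\Phi(x)):=v^+(x),
\]
and at the other nodes of $\calG_3$ in $J$ we set $u_\eps:=0$. The remaining nodes of
$\calG_4$ are the points $z+t\xi$, where $z$ is the apex of a selected cell $S$ with
vertices $c_1,\dots,c_{n-1},z$. There we set
\[
u_\eps(z+t\xi):=v^+-d\,\nu,\qquad d:=\frac{a\cdot(z-c_1)}t.
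\]
This is well defined because the selected cells are disjoint. Since $h/t$ is fixed,
the functions $u_\eps$ are uniformly bounded. They converge to $v$ locally uniformly
outside $J$, hence in $L^p(\Omega)$.

Over a selected cell $S$ there are $n+1$ tents. The first and the last raise the apex
$z$. The $n-1$ tents in between raise the points $c_l$, and their vertices are among
\[
c_l,\qquad c_l+t\xi,\qquad z+t\xi,
\]
where $u_\eps$ takes the values $v^-$, $v^+$ and $v^+-d\nu$ respectively. We compute
the longitudinal differences along their edges. Recall that $a\cdot c_l$ does not
depend on $l$, that $a\cdot\xi=0$, and that $\nu\cdot\xi=1$. The edges whose
endpoints carry different values give
\begin{align*}
&[c_l,\,c_{l'}+t\xi]:&&a\cdot(c_{l'}-c_l+t\xi)=0,\\
&[c_l,\,z+t\xi]:&&(a-d\nu)\cdot(z-c_l+t\xi)=a\cdot(z-c_l)-dt=0,\\
&[c_l+t\xi,\,z+t\xi]:&&-d\,\nu\cdot(z-c_l)=0.
\end{align*}
By Lemma \ref{l:edges}, $e(u_\eps)=0$ in these $n-1$ tents. They form a rigid body,
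which is hinged to the lower side along the simplex spanned by the points $c_l$, and
to the upper side along the one spanned by the points $c_l+t\xi$.

\emph{Step 5: the energy.}
The energy of any simplex $T$ is at most $\kappa|T|/\eps$. By \eqref{e:volume}, a
tent over a cell $S$ therefore costs at most $\kappa(1+\eta)\Hn(S)/n$. Over a
selected cell only two tents have nonzero energy. There are at most $2n$ tents over
any other cell of an active piece, and at most $n$ over a cell of an inactive piece.
The total energy of the tents is thus bounded by the surface term in \eqref{e:upper},
up to $O(h)$.

The simplexes of $\calG_3$ which meet $\{\dist(\cdot,Z)<3\Lambda h\}$, and their
images, have total volume $O(h^2)$, since $Z$ has dimension $n-2$. They cost
$O(h^2/\eps)=O(\eps)$.

Let $T$ be any other simplex of $\calG_3$. Then $T\cap J\subset\bigcup_i\Sigma_i^3$,
and by \eqref{e:oneside} the interior of $T$ does not meet $J$. On the corresponding
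simplex of $\calG_4$, the function $u_\eps$ is the affine interpolant of
$v|_{\operatorname{int}T}$, composed with $\Phi^{-1}$ if $T$ has been moved. By shape
regularity $\nabla u_\eps$ is bounded there, uniformly in $\eps$. If moreover
$T\cap J=\emptyset$, then $|\nabla u_\eps-\nabla v|\le Ch$ on $T$. The simplexes which
meet $J$ have total volume $O(h)$. Since $f(s)/s\to1$ as $s\to0$, the energy of this
last group of simplexes converges to $\int_\Omega W(\calD v)\,dx$. This proves
\eqref{e:upper}.
\end{proof}

It remains to combine the two bounds.

\begin{proof}[Proof of Theorem \ref{t:main}]
The lower bound in (1) is Theorem \ref{t:lower}. Since $\omega(\eps)/\eps\to\infty$,
Theorem \ref{t:upper} applies for every $\eta$, and letting $\eta\to0$ gives the upper
bound. For $u\in L^p$ it gives the upper bound also with respect to convergence in
$L^p$.

For (2), let $I_\eps$ denote the infima and let $I$ be the infimum of the limit
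problem. The upper bound in $L^p$ gives $\limsup I_\eps\le I\le\|g\|_{L^p}^p$. If
$u_k$ are asymptotic minimizers for $\eps_k\to0$, then by Theorem \ref{t:lower} a
subsequence converges a.e.\ to some $u$. The lower bound and Fatou's lemma give
\[
I\le\calE^{\kappa_*}(u)+\|u-g\|_{L^p}^p\le\liminf_{k\to\infty}I_{\eps_k}\le I,
\]
where the lower limit is taken along the subsequence. Hence $u$ is a minimizer and
$I_\eps\to I$. Each of the two terms of the energy satisfies its own lower bound, so
each of them converges. In particular $\|u_k-g\|_{L^p}\to\|u-g\|_{L^p}$, which
together with the convergence a.e.\ gives $u_k\to u$ in $L^p$.

Finally, consider the elastic case with $n\ge3$, and assume that
$\omega(\eps_k)\le L\eps_k$ along a sequence $\eps_k\to0$. By \eqref{e:better}, the
lower $\Gamma$-limit along this sequence is strictly larger than
$\calE^{\kappa_*}(u)$ for every $u\in GSBD^p(\Omega)$ with $\Hn(J_u)>0$. Therefore
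(1) fails.
\end{proof}

\end{document}
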